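\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Solvability of quadratic and norm form equations\\ within weak mixing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fish determined the linear systems which are solvable within every WM set and within every normal set. We extend both characterizations to linear systems coupled by equalities between irreducible quadratic forms or norm forms. We also determine, for every $k$, the equations $a_1x_1^2+\dots+a_kx_k^2=0$ which are solvable within every WM set. Finally, we answer a question of Fish by proving that every normal set contains a Pythagorean triple, although some WM sets of density $1/3$ contain none.
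\end{abstract}

\section{Introduction}

\subsection{Nonlinear patterns within subsets of $\N$}

A set $A\subset\N$ is \emph{normal} if each binary word of length $l$ appears in the sequence $1_A$ with frequency $2^{-l}$. A set chosen by tossing a fair coin is almost surely normal, and one may ask which of its diophantine properties are consequences of normality alone. Fish \cite{F} answered this for linear systems, both for normal sets and for the larger class of WM sets.

Much less is known about nonlinear equations. Equations of the type $x+y=p(n)$ were treated by Fish \cite{Fpoly} and Konieczny \cite{Kon}. Bergelson, Downarowicz and Misiurewicz \cite{BDM} found several multiplicative patterns in every normal set. In \cite{FLiou} Fish showed that $xy=z$ is unsolvable within some normal set, while every normal set contains $x,y$ for which $x^2+y^2$ is a square. He asked there:

\medskip
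\emph{Is $x^2+y^2=z^2$ solvable within every normal set?}
\medskip

Diagonal quadratic equations have also been studied in Ramsey theory. The results of Browning and Prendiville \cite{BP} and of Chow, Lindqvist and Prendiville \cite{CLP} use the circle method and need five unknowns. With four unknowns, Guria, Sharma and Singh \cite{GSS} allow an arbitrary weight on one of them. Frantzikinakis, Klurman and Moreira \cite{FKM}, building on \cite{FH}, proved that Pythagorean \emph{pairs} are partition regular; see \cite{FM,AM} for triples in sets defined by multiplicative functions. Every two-colouring of $\N$ has a monochromatic Pythagorean triple. This was proved by computer in \cite{HKM}, and an analytic proof, attributed to ChatGPT, was recently presented by Leng \cite{Leng}. That theorem places a triple in a normal set or in its complement, so it does not answer Fish's question.

\subsection{WM sets and the linear theorem}

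We write $\dd(A)$ for the natural density of $A$. The sequence $1_A$ is \emph{generic} for a shift-invariant measure $\mu$ on $\{0,1\}^{\N}$ if the frequency of each word in $1_A$ equals the measure of the corresponding cylinder.

\begin{definition}
A set $A\subset\N$ is a \textbf{WM set} if $\dd(A)>0$ and $1_A$ is generic for a weakly mixing measure. For $0<\delta<1$, it is \textbf{$\delta$-normal} if $1_A$ is generic for the Bernoulli measure in which the symbol $1$ has probability $\delta$.
\end{definition}

Thus $\delta$-normal sets are WM sets, and normal means $\frac12$-normal. These classes are stable under translation and under changes on a set of density zero. A WM set has relative density $\dd(A)$ in each progression $n\N$ \cite[Proposition 5.1]{F}.

\begin{definition}
Let $\vec f\in\Z^k$, and let $U\subset\Q^k$ be a linear subspace. We call $\vec f+U$ \textbf{admissible} if $U$ contains a vector with positive coordinates and, whenever two coordinates $x_i,x_j$ are linearly dependent on $U$, the difference $x_i-x_j$ vanishes on $\vec f+U$. If these differences are only required to be constant, we call it \textbf{weakly admissible}.
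\end{definition}

The two main theorems of \cite{F} can be restated as follows.

\begin{theorem}[Fish]\label{fish}
The space $\vec f+U$ meets $A^k$ for every WM set $A$ if and only if it is admissible. It meets $A^k$ for every normal set $A$ if and only if it is weakly admissible.
\end{theorem}

\subsection{Solvability of nonlinear systems within WM sets and normal sets}

A \emph{norm form} on $U$ is a function $c\Nm_{K/\Q}\circ\,\iota$, where $c\in\Q\setminus\{0\}$, $K\ne\Q$ is a number field, and $\iota:U\to K$ is a linear isomorphism. Our first result is the following.

\begin{theorem}\label{main}
For $1\le j\le r$ let $\vec f_j\in\Z^{k_j}$, let $U_j\subset\Q^{k_j}$ be a linear subspace, and let $F_j:U_j\to\Q$ be either a quadratic form irreducible over $\Q$ or a norm form. The system
\[
\vec x_j\in\vec f_j+U_j\quad(1\le j\le r),\qquad
F_1(\vec x_1-\vec f_1)=\dots=F_r(\vec x_r-\vec f_r)\ne0
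\]
is solvable within every WM set (respectively, every normal set) if and only if
\begin{itemize}
\item[(a)] each $\vec f_j+U_j$ is admissible (respectively, weakly admissible), and
\item[(b)] $F_1(\vec u_1)=\dots=F_r(\vec u_r)\ne0$ for some $\vec u_j\in U_j$ with positive coordinates.
\end{itemize}
\end{theorem}

Theorem \ref{fish} for $\dim U\ge2$ is the case $r=1$, with $F_1$ any positive definite form. The degrees of the $F_j$ may differ. For example, every WM set contains numbers $x,y,x+y,u,v,w$ with
\[
x^2+y^2=u^3+2v^3+4w^3-6uvw,
\]
since both sides equal $5$ at $(x,y,u,v,w)=(1,2,3,2,1)\cdot\lambda$-free choice $(x,y)=(1,2)$, $(u,v,w)=(1,0,1)$, and multiplication by the unit $1+\sqrt[3]2+\sqrt[3]4$ turns the latter vector into the positive vector $(3,3,2)$. Irreducibility cannot be omitted. Indeed, by \cite{FLiou} there is a completely multiplicative $\lambda:\N\to\{\pm1\}$ with $\lambda(2)=-1$ for which $\{n:\lambda(n)=-1\}$ is normal, and $xy=2zw$ is unsolvable within this set.

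For homogeneous diagonal quadratic equations we obtain a complete classification.

\begin{theorem}\label{diagonal}
Let $a_1,\dots,a_k$ be nonzero integers. The equation
\begin{equation}\label{diag}
a_1x_1^2+\dots+a_kx_k^2=0
\end{equation}
is solvable within every WM set if and only if either $a_1+\dots+a_k=0$, or $k\ge4$ and the equation is solvable in $\N$.
\end{theorem}

As in \cite{F}, the unknowns need not be distinct. The case $k\ge5$ is a routine use of the circle method; the new cases are $k=3$ and $k=4$. In particular, $x^2+y^2+z^2=w^2$ is solvable within every WM set, and $x^2+y^2=z^2$ is not.

With three unknowns the density of the set matters. For $a,b,c\in\N$ consider
\begin{equation}\label{ternary}
ax^2+by^2=cz^2,
\end{equation}
and put
\[
\delta^*(a,b,c)=\inf_{\pi}\max_{S}\pi(S).
\]
Here $\pi$ runs over the finitely supported probability measures on $\N$, and $S$ runs over the subsets of $\N$ containing no solution of \eqref{ternary}.

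\begin{theorem}\label{threshold}
For $0<\delta<1$ the following are equivalent:
\begin{itemize}
\item[(i)] equation \eqref{ternary} is solvable within every WM set of density $\delta$;
\item[(ii)] it is solvable within every $\delta$-normal set;
\item[(iii)] $\delta>\delta^*(a,b,c)$.
\end{itemize}
If $a+b\ne c$, then $\delta^*(a,b,c)\ge1/(a+b+c)$.
\end{theorem}

\begin{theorem}\label{pyth}
Every normal set contains a Pythagorean triple, and
\[
\tfrac13\le\delta^*(1,1,1)<\tfrac12 .
\]
More generally, $\delta^*(a^2,b^2,b^2)<\frac12$ for all $a,b\in\N$.
\end{theorem}

This also strengthens the two-colour theorem: there is a finitely supported probability measure on $\N$ such that \emph{every} set of measure at least $\frac12$ contains a Pythagorean triple. The pair correlation estimate of \cite{Leng} leads directly to $\delta^*(1,1,1)\le\frac12$. By Theorem \ref{threshold}, Fish's question is exactly whether this inequality is strict. We do not determine the value of $\delta^*(1,1,1)$, nor an explicit list of all $(a,b,c)$ with $\delta^*(a,b,c)<\frac12$.

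Section \ref{suff} contains the proofs of Theorem \ref{main} and of the direction ``$\Leftarrow$'' of Theorem \ref{diagonal}. In Section \ref{constr} a random construction gives Theorem \ref{threshold} and the direction ``$\Rightarrow$''. Theorem \ref{pyth} is proved in Section \ref{triples}, and Section \ref{rado} relates the results to partition regularity. Technical lemmas are deferred to the Appendix.

\section{Proof of Sufficiency}\label{suff}

\textbf{Notation:} \emph{We write $[N]=\{1,\dots,N\}$, and use $\E$ for averages and expectations. The letter $p$ denotes a prime. A box in $\Z^d$ is a product of intervals.}
\medskip

A \emph{block} consists of a $\Q$-algebra $K$ of dimension $d$, with norm $\Nm$, and pairwise independent linear forms $L_1,\dots,L_k:K\to\Q$, of one of two types:
\begin{itemize}
\item[(I)] $K$ is a number field, $d\ge2$, and $L_i(1)>0$ for all $i$;
\item[(II)] $K=\Q\times\Q$, $\Nm(\alpha_1,\alpha_2)=\alpha_1\alpha_2$, and $L_i(\alpha)=a_i\alpha_1+b_i\alpha_2$ with $a_i>0$, $b_i\ne0$.
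\end{itemize}
Let $\mathcal N_K(X)$ be the set of products of two primes $n=p_1p_2\in[X,2X]$ with $X^{1/4}\le p_1\le X^{1/3}$. In type (I) we also require that $n$ be the norm of a totally positive algebraic integer of $K$.

\begin{prop}\label{key}
Fix a block, WM sets $A_1,\dots,A_k$, and $\varepsilon>0$. There is $D_0\in\N$ with the following property. For every $D\in D_0\N$ and all sufficiently large $X$, all but at most $\varepsilon X/\log X$ of the numbers $n\in\mathcal N_K(X)$ admit $\beta\in K$ with
\[
\Nm(\beta)=D^dn,\qquad L_i(\beta)\in A_i\quad(1\le i\le k).
\]
\end{prop}

We postpone the proof and first derive the theorems.

\begin{corollary}\label{common}
Given finitely many blocks $(K_j;L_{j,1},L_{j,2},\dots)$ and WM sets $A_{j,i}$, there are $\beta_j\in K_j$, all of the same positive norm, with $L_{j,i}(\beta_j)\in A_{j,i}$ for all $j,i$.
\end{corollary}

\begin{proof}
Take a Galois extension of $\Q$ containing the narrow Hilbert class fields of all the $K_j$ of type (I). A prime which splits completely in it is the norm of a totally positive integer of each such $K_j$. These primes have positive relative density by Chebotarev's theorem. Summing over $p_1$ gives $|\bigcap_j\mathcal N_{K_j}(X)|\gg X/\log X$.

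Apply Proposition \ref{key} with a small $\varepsilon$, and let $D$ be a common multiple of the resulting numbers $D_0$. Put $d_j=\dim K_j$ and $l=\prod d_j$, and use the multiplier $D^{l/d_j}$ in the $j$th block. For large $X$ some $n$ in the intersection is exceptional for no block. Then $\Nm(\beta_j)=D^ln$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (a) is necessary by Theorem \ref{fish}. To obtain (b), solve the system within a normal set whose elements exceed all coordinates of the $\vec f_j$.

Conversely, assume (a) and (b), and let $c$ be the common value in (b). Fix $j$ and drop it from the notation. Group together the coordinates which agree on $U$. Each class $I$ gives a linear form $L_I$ on $U$. These forms are pairwise independent and positive at $\vec u$. The set
\[
A_I=\{n\in\N: n+f_i\in A\text{ for all }i\in I\}
\]
is a WM set. In the admissible case it is a translate of $A$. If $A$ is normal, it has positive density and is generic for a factor of a Bernoulli shift.

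Suppose that $F$ is an irreducible quadratic form, and write $U=\Q\vec u\oplus\vec u^{\perp}$. The polynomial $F(x\vec u+\vec v)=cx^2+F(\vec v)$ in $x$ and $\vec v\in\vec u^\perp$ is irreducible. By Hilbert's irreducibility theorem, $\Delta=-F(\vec v)/c$ is a nonsquare for a Zariski dense set of $\vec v$. Choose such a $\vec v$ outside the kernels of the nonzero forms $L_I(\vec u)L_{I'}-L_{I'}(\vec u)L_I$, $I\ne I'$. On the plane spanned by $\vec u,\vec v$ the $L_I$ remain pairwise independent, and $F=c(x^2-\Delta y^2)$. So we may assume that $F$ is a norm form.

Dividing $\iota$ by $\iota(\vec u)$, we identify the space with a number field so that $\vec u=1$ and $F=c\Nm$. This is a block of type (I). Corollary \ref{common}, applied to the sets $A_I$, gives the solution $\vec x_j=\vec f_j+\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagonal}, $\Leftarrow$]
If $\sum a_i=0$, take all $x_i$ equal. Otherwise let $\vec u\in\N^k$ be a solution.

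Let $k=4$. We may assume $a_1a_2>0$. Then $F_1=a_1x_1^2+a_2x_2^2$ is irreducible, and $c=F_1(u_1,u_2)\ne0$. If $F_2=-a_3x_3^2-a_4x_4^2$ is also irreducible, Theorem \ref{main} applies. If not, then $F_2=-a_3(x_3+qx_4)(x_3-qx_4)$ with $q>0$ rational. Put $\kappa=-c/(4a_3)$ and
\[
x_3=\alpha_1+\kappa\alpha_2,\qquad x_4=(\alpha_1-\kappa\alpha_2)/q .
\]
This is a block of type (II) on which $F_2=c\Nm$. As above, $F_1=c\Nm$ on a block of type (I), and Corollary \ref{common} applies.

Let $k\ge5$. The number $R(N)$ of solutions in $[N]^k$ is $\gg N^{k-2}$ \cite[Chapter 8]{Dav}. For $|g|\le1$ put $S_g(\theta)=\sum_{n\le N}g(n)e^{2\pi in^2\theta}$. Bourgain \cite{Bou} proved that $\|S_g\|_q^q\ll_qN^{q-2}$ for $q>4$.

Let $\xi=1_A-\dd(A)$. In $S_\xi$ replace $n$ by $n+h_1+h_2+h_3$ and average over $h_i\in[H_i]$, with the $H_i$ fixed. Each monomial of $(n+h_1+h_2+h_3)^2$ omits some $h_i$, so Lemmas \ref{cs} and \ref{cubes} give $\|S_\xi\|_\infty=o(N)$. Hence
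\[
\|S_\xi\|_k^k\le\|S_\xi\|_\infty^{k-9/2}\|S_\xi\|_{9/2}^{9/2}=o(N^{k-2}).
\]
By H\"older's inequality, the number of solutions in $(A\cap[N])^k$ is
\[
\int_0^1\prod_iS_{1_A}(a_i\theta)\,d\theta=\dd(A)^kR(N)+o(N^{k-2}).\qedhere
\]
\end{proof}

We turn to Proposition \ref{key}. Multiplying $\alpha$ by elements of norm one gives many candidates for $\beta$, and for a typical $\alpha$ they succeed nearly independently. This device is related to the use of K\'atai's criterion over quadratic rings in \cite{FH}. To pass to the sparse set of $\alpha$ with almost prime norm we use a sieve majorant, following Green and Tao \cite{GT} and Tao \cite{Tao}; see also \cite{GS}.

A sequence of boxes $B\subset\Z^d$ is \emph{regular} for an integer linear form $L$ if the shortest side tends to infinity and $L$ maps $B$ into some interval $[T]$, taking each value $O(|B|/T)$ times. The first lemma is a variant of \cite[Proposition 2.1]{F}.

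\begin{lemma}\label{linear}
Let $L_1,\dots,L_m$ be nonzero, pairwise independent integer linear forms on $\Z^d$, and let $A_1,\dots,A_m$ be WM sets. Fix $W\in\N$ and $a\in\Z^d$, and put $B_a=B\cap(a+W\Z^d)$. Along any sequence of boxes regular for all the $L_i$,
\[
\E_{\alpha\in B_a}\prod_i1_{A_i}(L_i(\alpha))\longrightarrow\prod_i\dd(A_i).
\]
\end{lemma}

\begin{proof}
By telescoping and symmetry, it suffices to show that the average of $\xi(L_1(\alpha))\prod_{i\ge2}g_i(L_i(\alpha))$ tends to zero, where $\xi=1_{A_1}-\dd(A_1)$ and $|g_i|\le1$. Choose $v_1,\dots,v_m\in W\Z^d$ with $c_i=L_1(v_i)\ne0$ for all $i$ and $L_i(v_i)=0$ for $i\ge2$.

Replace $\alpha$ by $\alpha+\sum h_iv_i$ and average over $h_i\in[H_i]$, with the $H_i$ fixed. This costs $o(1)$. The factor involving $g_i$ does not depend on $h_i$. By Lemma \ref{cs}, H\"older's inequality and regularity, the $2^m$th power of our average is at most
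\[
\E_{\alpha\in B_a}\Psi(L_1(\alpha))+o(1)\ll\E_{n\in[T]}\Psi(n)+o(1),
\]
with $\Psi\ge0$ as in Lemma \ref{cubes}. The implied constant does not depend on the $H_i$, so that lemma finishes the proof.
\end{proof}

Let $P$ be an integer form of degree $d$ on $\Z^d$, and let $\rho_p$ be the proportion of its zeros in $\F_p^d$. Given $s\ge1$, $w$ and a large $X$, put
\[
W=\prod_{p\le w}p,\qquad H=\lfloor X^{1/(4d)}\rfloor,\qquad Z=H^{1/(3s)},\qquad V=\prod_{w<p<Z}(1-\rho_p).
\]
Let $\nu(\alpha)=V^{-1}$ if $P(\alpha)$ has no prime factor in $(w,Z)$, and let $\nu(\alpha)=0$ otherwise.

\begin{lemma}\label{transfer}
Fix $v_1,\dots,v_m\in\Z^d$ with $0<|P(v_i)|\le w$, and suppose $w\ge2^{m+1}d$. Let $G_i:\Z^d\to[-1,1]$ be invariant under translation by $v_i$, and let $B$ be a box with sides $\gg H^2$. Then, as $X\to\infty$, uniformly in $B$, $a$ and the $G_i$,
\[
\Big|\E_{\alpha\in B_a}(\nu(\alpha)-1)\prod_iG_i(\alpha)\Big|\ll_{m,d}(e^{-s}+w^{-1})^{2^{-m}}+o(1).
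\]
\end{lemma}

\begin{proof}
For $p>w$, the polynomial $h\mapsto P(\alpha+hWv_i)$ has leading coefficient $W^dP(v_i)\not\equiv0\pmod p$. It therefore has at most $d$ roots modulo $p$. In particular $\rho_p\le d/p$ and $\nu\ll(\log X)^d$.

We may thus replace $\alpha$ by $\alpha+W\sum h_iv_i$ and average over $h\in[H]^m$, at a cost of $o(1)$. By Lemma \ref{cs} it suffices to prove
\begin{equation}\label{box}
\E_{\alpha\in B_a}\E_{h^0,h^1\in[H]^m}\prod_{\omega\in\{0,1\}^m}(\nu(\alpha_\omega)-1)\ll e^{-s}+w^{-1},
\qquad \alpha_\omega=\alpha+W\sum_ih_i^{\omega_i}v_i .
\end{equation}

Let $(\alpha,h^0,h^1)$ be uniform modulo a prime $p>w$. Each event $p\mid P(\alpha_\omega)$ has probability $\rho_p$. If $\omega_i\ne\omega_i'$, then the variable $h_i^{\omega'_i}$ occurs in $\alpha_{\omega'}$ but not in $\alpha_\omega$. So two distinct events occur together with probability at most $d^2/p^2$. For $\Omega\subset\{0,1\}^m$, the probability that no event with $\omega\in\Omega$ occurs is therefore $(1-\rho_p)^{|\Omega|}(1+O(p^{-2}))$.

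Apply Lemma \ref{sieve}, with $\kappa=2^md$, to the box of variables $((\alpha-a)/W,h^0,h^1)$. It gives
\[
\E\prod_{\omega\in\Omega}\nu(\alpha_\omega)=1+O(e^{-s}+w^{-1}).
\]
When \eqref{box} is expanded, the main terms cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Identify the ring of integers of $K$ with $\Z^d$, and take $P=\Nm$. Let $s$ be large and $J=\lceil e^s\rceil$. We construct a family of boxes with sides $\gg H^2$ such that every $n\in\mathcal N_K(X)$ is the norm of a point in one of them. To each box we attach elements $\gamma_1,\dots,\gamma_J\in K$ of norm one, taken from a finite set independent of $X$, with these properties:
\begin{quote}
the $kJ$ forms $\alpha\mapsto L_i(\gamma_j\alpha)$ are pairwise independent; each vanishes at an integer vector of nonzero norm; and, once denominators are cleared, the boxes are regular for them.
\end{quote}

\emph{Type (I).} Let $K^+$ be the identity component of $(K\otimes\R)^\times$, and let $G$ be its subgroup of norm one. Then $G$ is a connected abelian Lie group of dimension $d-1\ge1$. The map $y\mapsto y^d/\Nm(y)$ sends $K^+$ onto $G$, so $K\cap G$ is dense in $G$. By Dirichlet's unit theorem there is a compact set $C\subset K^+$ such that each $n\in\mathcal N_K(X)$ is the norm of an integer in $X^{1/d}C$.

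For $y\in C$, the element $\Nm(y)^{1/d}y^{-1}$ of $G$ moves $y$ to a positive scalar, where all the $L_i$ are positive. Hence $C$ is covered by finitely many closed cubes, each having infinitely many $\gamma\in K\cap G$ for which all the $L_i(\gamma\,\cdot)$ are positive on it. Our boxes are the integer points of these cubes dilated by $X^{1/d}$. Regularity follows from positivity, since all sides are $\asymp X^{1/d}$.

Write $L_i(\alpha)=\operatorname{Tr}(\lambda_i\alpha)$. The forms $L_i(\gamma\,\cdot)$ and $L_{i'}(\gamma'\,\cdot)$ are dependent exactly when $\lambda_i\gamma\in\Q\lambda_{i'}\gamma'$. Given $\gamma'$, this excludes finitely many $\gamma$ of norm one, so the $\gamma_j$ can be chosen one at a time. Every nonzero vector has nonzero norm. Finally, $1-\rho_p=\prod_{\mathfrak p\mid p}(1-1/\Nm\mathfrak p)$, so Mertens' theorem for $K$ gives
\begin{equation}\label{sizeI}
\sum_B|B|\ll X,\qquad\prod_{p<Z}(1-\rho_p)\ll\frac{s}{\log X}.
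\end{equation}

\emph{Type (II).} Use the boxes $[X/(2S),2X/S]\times[S,2S]$, where $S=2^lX^{1/4}\le X^{1/3}$ and $l\ge0$. They cover the points $(p_2,p_1)$. Take $\gamma_j=(t_j,1/t_j)$, with $t_j>0$ chosen so that the numbers $b_i/(a_it_j^2)$ are distinct. The kernel of $a_it_j\alpha_1+b_i\alpha_2/t_j$ is not a coordinate axis. For large $X$ this form is positive and $O(X/S)$ on the box, and it is injective in $\alpha_1$. This gives regularity. Here
\begin{equation}\label{sizeII}
\sum_B|B|\ll X\log X,\qquad\prod_{p<Z}(1-\rho_p)\ll\frac{s^2}{(\log X)^2}.
\end{equation}
The constants in \eqref{sizeI} and \eqref{sizeII} depend only on the block.

Let $D_0$ clear the denominators of all the forms $L_i(\gamma_j\,\cdot)$, and fix $D\in D_0\N$. Put $\delta=\prod\dd(A_i)$ and, on each box,
\[
Y(\alpha)=\frac1J\sum_{j=1}^J\prod_{i=1}^k1_{A_i}(L_i(D\gamma_j\alpha)).
\]
Choose $w\ge e^s$ large enough for Lemma \ref{transfer} to apply, with $m=2k$, to all the kernel vectors above. Lemma \ref{linear} gives $\E_{B_a}(Y-\delta)^2\le J^{-1}+o(1)$. This is uniform over the boxes, because that lemma holds along any regular sequence.

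The function $(Y-\delta)^2$ is a linear combination of products of the kind in Lemma \ref{transfer}, and the absolute values of the coefficients sum to at most $4$. Thus, for large $X$,
\[
\E_{B_a}\,\nu\cdot(Y-\delta)^2\ll_{k,d}e^{-s/4^k}.
\]
Sum over the $W^d\prod_{p\le w}(1-\rho_p)$ classes $a$ with $\Nm(a)$ coprime to $W$. We find that the number of $\alpha\in B$ with $Y(\alpha)=0$, whose norm has no prime factor below $Z$, is
\[
\ll\delta^{-2}e^{-s/4^k}|B|\prod_{p<Z}(1-\rho_p).
\]

If $\Nm(\alpha)=n$ and $Y(\alpha)>0$, then some $\beta=D\gamma_j\alpha$ is as required. By \eqref{sizeI} or \eqref{sizeII}, the number of exceptional $n$ is therefore $\ll\delta^{-2}s^2e^{-s/4^k}X/\log X$. The implied constant is independent of $s$, so a large $s$ completes the proof.
\end{proof}

\section{Probabilistic constructions for three unknowns}\label{constr}

Let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1)=1$. The following proposition splits equation \eqref{ternary} into independent pieces, one for each prime.

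\begin{prop}\label{largest}
There is a set $E\subset\N$ of density zero such that every solution of \eqref{ternary} in $\N\setminus E$ satisfies $P^+(x)=P^+(y)=P^+(z)$.
\end{prop}

The proof restricts attention to integers with the usual number of prime factors, as in Erd\H{o}s's treatment of the multiplication table (see \cite{HT}).

\begin{proof}
We may assume that there is a solution. The conic then has a parametrization by pairwise coprime integer binary quadratic forms $P_1,P_2,P_3$. Its intersections with the coordinate lines show that their discriminants are $bc$, $ac$ and $-ab$, up to nonzero squares. Every primitive solution has the form
\begin{equation}\label{param}
(x_0,y_0,z_0)=q^{-1}\big(P_1(m,n),P_2(m,n),P_3(m,n)\big),
\end{equation}
where $\gcd(m,n)=1$ and $q$ divides a fixed resultant. Its height $t=\max(x_0,y_0,z_0)$ satisfies $t\asymp z_0\asymp m^2+n^2$.

Fix $p_0\ge8$ exceeding the prime factors of $abc$, of the discriminants and of the resultants. Let $\mathcal P^\pm$ be the set of primes $p>p_0$ with $(\frac{-ab}p)=\pm1$. Let $\Omega^\pm(n,t)$ count, with multiplicity, the prime factors $p\le t$ of $n$ which lie in $\mathcal P^\pm$. Put $\ell(t)=\log\log t$ and $\varepsilon=1/500$. Call $n\ge16$ \emph{typical} if $P^+(n)\ge\log n$ and
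\[
|\Omega^\pm(n,t)-\tfrac12\ell(t)|\le\varepsilon\ell(t)\qquad(\log n\le t\le n).
\]
Typical numbers have density one, by Lemma \ref{typical}.

Let $(x,y,z)=g(x_0,y_0,z_0)$ be a solution in typical numbers, whose primitive part has height $t$. If $P^+(g)>t$, then the three largest prime factors agree. Suppose that $P^+(g)\le t$. Then $t\ge P^+(x)\ge\log x$, and likewise for $y$ and $z$. Also $t\ll z$. Hence
\[
\Omega^-(x,t),\ \Omega^-(y,t),\ \Omega^+(z,t)\le(\tfrac12+\varepsilon)\ell(t),\qquad
\Omega^-(z,t)\ge(\tfrac12-\varepsilon)\ell(t)-O(1).
\]
A prime of $\mathcal P^-$ dividing $z_0$ would divide $x_0$ and $y_0$. Thus $\Omega^-(g,t)=\Omega^-(z,t)$, and we conclude that
\begin{equation}\label{few}
\Omega^-(x_0y_0,t)\le4\varepsilon\ell(t)+O(1),\qquad\Omega^+(z_0,t)\le(\tfrac12+\varepsilon)\ell(t).
\end{equation}

Let $\mathcal S$ be the set of primitive solutions satisfying \eqref{few}. We claim that $\sum_{\mathcal S}1/z_0<\infty$. The members of height in $[T,2T]$ come from a box of pairs $(m,n)$ with side $O(\sqrt T)$. We sift this box by a random set of primes below $T^{1/6}$, selected independently:
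\begin{itemize}
\item each $p\in\mathcal P^-$ is selected with probability $19/20$, and removes the pairs with $p\mid P_1P_2$;
\item each $p\in\mathcal P^+$ is selected with probability $1/2$, and removes the pairs with $p\mid P_3$.
\end{itemize}
Up to $O(p^{-2})$, the removed densities are $(2+(\frac{bc}p)+(\frac{ac}p))/p$ and $2/p$, respectively. The numbers $-ab\cdot bc$ and $-ab\cdot ac$ are negative, hence not squares. Therefore the partial sums of $(\frac{bc}p)/p$ and of $(\frac{ac}p)/p$ over $\mathcal P^-$ are bounded below. By Lemma \ref{sieve} with $s=1$, the expected number of surviving pairs is
\[
\ll T(\log T)^{-19/20-1/2}.
\]
On the other hand, a pair satisfying \eqref{few} survives with probability
\[
\gg(\log T)^{-4\varepsilon\log20-(1/2+\varepsilon)\log2}\ge(\log T)^{-0.38}.
\]
So $\mathcal S$ has $O(T(\log T)^{-1.07})$ members of height in $[T,2T]$. Summation over dyadic $T$ proves the claim.

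For each member of $\mathcal S$, the set $\{gz_0:P^+(g)\le t\}$ has density zero and has at most $N/z_0$ elements in any $[N]$. By the claim, the union of these sets has density zero. Let $E$ consist of this union and the atypical numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The implication (i)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(i). Let $A$ be a WM set of density $\delta$ without solutions. The sets $A/n=\{m:mn\in A\}$ contain no solutions either, and $\E_{n\in[N]}\pi(A/n)\to\delta$ for every $\pi$. Hence $\delta\le\delta^*$.

(ii)$\Rightarrow$(iii). Suppose $\delta\le\delta^*$. By the minimax theorem, for each $M$ there is a random solution-free subset of $[M]$ containing each element with probability at least $\delta$. Delete elements at random to obtain equality, and take a weak limit. This gives a random solution-free set $S\subset\N$ with $\PP(n\in S)=\delta$ for all $n$. Take independent copies $S_p$ of it, indexed by the primes, and define
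\[
A=\{n\ge2:n\in S_{P^+(n)}\}.
\]
By Proposition \ref{largest}, the set $A\setminus E$ contains no solution. It remains to show that $A$ is almost surely $\delta$-normal.

Let $\xi=1_A-\delta$, let $I$ be a finite set of nonnegative integers containing $0$, and put $T_N=\E_{n\in[N]}\prod_{i\in I}\xi(n+i)$. We need $T_N\to0$ almost surely. Expand $\E T_N^2$ as an average over pairs $n,m\in[N]$. Only $N^{1/2+o(1)}$ values of $n$ have $P^+(n)\le(\log N)^2$, by Rankin's bound.

For the other $n$, and large $N$, the prime $P^+(n)$ divides no $n+i$ with $0\ne i\in I$. Unless it divides some $m+i$, the factor $\xi(n)$ is independent of all the other factors, and the term vanishes. Thus $\E T_N^2\ll_I(\log N)^{-2}$. This is summable along $N_j=\lceil\exp(j^{2/3})\rceil$, so $T_{N_j}\to0$ almost surely. Since $N_{j+1}/N_j\to1$, also $T_N\to0$.

For the last assertion we adapt an example of Bergelson (see the introduction of \cite{FKM}). Let $a+b\ne c$ and $\theta_0=1/(2(a+b-c))$. For $\theta$ uniform in $\R/\Z$ put
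\[
S=\Big\{n:\|n^2\theta-\theta_0\|_{\R/\Z}<\frac1{2(a+b+c)}\Big\}.
\]
If $x,y,z\in S$, then $(ax^2+by^2-cz^2)\theta$ is at distance less than $\frac12$ from $\frac12$, so it is nonzero. Also $\E\,\pi(S)=1/(a+b+c)$ for every $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagonal}, $\Rightarrow$]
Suppose that \eqref{diag} is solvable in $\N$, that $k\le3$, and that $\sum a_i\ne0$. If $k=2$, the equation says that $x_1/x_2$ is a fixed rational other than $1$, and Theorem \ref{fish} applies. If $k=3$, it has the form \eqref{ternary} with $a+b\ne c$, and Theorem \ref{threshold} gives a WM set without solutions.
\end{proof}

\section{Pythagorean triples within normal sets}\label{triples}

Let $\Q_+$ be the multiplicative group of positive rationals, and fix $\lambda\in\Q_+$. In this section a \emph{solution} is a triple $(x,y,z)\in\Q_+^3$ with $(\lambda x)^2+y^2=z^2$.

\begin{prop}\label{positive}
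For any real positive definite functions $\varphi_1,\varphi_2,\varphi_3$ on $\Q_+$,
\[
\sup\big(\varphi_1(x/y)+\varphi_2(x/z)+\varphi_3(y/z)\big)\ge0,
\]
where the supremum is over all solutions.
\end{prop}

For $\lambda=1$ this is essentially contained in \cite[Theorem 3.1]{Leng}, which builds on \cite{FH,FKM,FM}. We include a proof, with a different averaging scheme, at the end of the section. The new step is the analysis of the extremal case. It turns a solution-free set of density $\frac12$ into a solution of an inconsistent linear system over $\F_2$.

\begin{proof}[Proof of Theorem \ref{pyth}]
Take $\lambda=a/b$. By Theorem \ref{threshold}, it suffices to rule out a WM set $A$ of density $\frac12$ without solutions.

Choose independently a uniform divisor $R$ of $M!$ and a uniform $n\in[N]$. Consider the random set $\{q\in\Q_+:qRn\in A\}$. Take a weak limit of its law, first as $N\to\infty$ and then as $M\to\infty$, along subsequences. For fixed $q$, the total variation distance between $qR$ and $R$ tends to zero. We obtain a random set $S\subset\Q_+$ which contains no solution, has a dilation invariant law, and satisfies $\PP(q\in S)=\frac12$.

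Put $g=1-2\cdot1_S$ and $\varphi(q)=\E\,g(1)g(q)$. Then $\varphi$ is real and positive definite. For a solution $\tau=(x,y,z)$ let
\[
\eta(\tau)=\PP\big(g(x)g(y)g(z)=-1\big).
\]
Expanding $(1-g(x))(1-g(y))(1-g(z))=0$ and using $\E g=0$, we get
\begin{equation}\label{defect}
2\eta(\tau)=-\varphi(x/y)-\varphi(x/z)-\varphi(y/z).
\end{equation}

Fix $r\in\Q_+$. Put $h(q)=g(q)g(rq)$ and $\varphi_r(q)=\E\,h(1)h(q)$, which is again positive definite. By invariance, $h(z)=h(x)h(y)$ outside an event of probability at most $2\eta(\tau)$. Hence, for every solution $\tau$,
\[
\varphi(r)=\E h(z)\ge\varphi_r(x/y)-4\eta(\tau)
=(\varphi_r+2\varphi)(x/y)+2\varphi(x/z)+2\varphi(y/z).
\]
Proposition \ref{positive} now gives $\varphi(r)\ge0$. Since $r$ was arbitrary, \eqref{defect} shows that $\eta(\tau)=0$ for \emph{every} solution. So, almost surely, every solution has an even number of entries in $S$.

Extend $1_S$ to a linear functional on the group algebra $\F_2[\Q_+]$. Almost surely it vanishes on the span of the elements $[x]+[y]+[z]$, where $(x,y,z)$ is a solution. This span is an ideal. If it were proper, the quotient by a maximal ideal containing it would contradict Lemma \ref{chartwo} below. Hence $S$ is almost surely empty, which is absurd.
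\end{proof}

\begin{lemma}\label{chartwo}
Let $\F$ be a field of characteristic $2$. No homomorphism $\chi:\Q_+\to\F^\times$ satisfies $\chi(x)+\chi(y)+\chi(z)=0$ for all solutions.
\end{lemma}

\begin{proof}
Suppose that $\chi$ does, and put $u=\chi(2)$, $v=\chi(3)$, $l=\chi(\lambda)^{-1}$. Then $l\chi(x)+\chi(y)+\chi(z)=0$ for every Pythagorean triple.

If $l\ne1$, exchanging the legs shows that always $\chi(x)=\chi(y)$. The legs $(3,4)$, $(5,12)$ and $(7,24)$ give $v=u^2$, $\chi(5)=u^4$ and $\chi(7)=u^5$. The legs $(20,21)$ then give $u=1$. Now the triple $(3,4,5)$ gives $l=0$, which is impossible.

So $l=1$. The triples $(3,4,5)$, $(7,24,25)$, $(5,12,13)$ and $(8,15,17)$ give
\[
\chi(5)=u^2+v,\quad\chi(7)=\chi(5)^2+u^3v,\quad\chi(13)=\chi(5)+u^2v,\quad\chi(17)=u^3+v\chi(5).
\]
Put
\begin{align*}
E_1&=v^3+u^3v^2+(u^4+u^2+1)v+u^4,\\
E_2&=uv^2+(u^2+u+1)v+u^4+u^3+u^2+1,\\
E_3&=v^4+(u^3+1)v^2+u^6v+u^7+u^4.
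\end{align*}
The relation for $(16,63,65)$ reads $vE_1=0$. The relation for $(13,84,85)$ reads $(u^2+1)E_1+u^2E_2=0$. Add $u^2$ times the relation for $(33,56,65)$ to $v$ times the relation for $(44,117,125)$. Then $\chi(11)$ cancels, leaving $u^2E_3=0$. Thus $E_1=E_2=E_3=0$. Since
\[
E_3+vE_1+u^2vE_2=u^2(u^3+1)\chi(5),
\]
we have $u^3=1$.

If $u=1$, then $E_2=v\chi(5)\ne0$, a contradiction. Otherwise $u^2+u+1=0$ and $E_2=u(v+u)^2$. Hence $v=u$, $\chi(5)=1$ and $\chi(13)=1+u^3=0$, again a contradiction.
\end{proof}

We recall two facts about characters $\chi$ of $\Q_+$, which we extend evenly to $\Q^\times$. Call $\chi$ \emph{pretentious} if
\[
\sum_p\frac{|\chi(p)-\psi(p)p^{i\tau}|^2}{p}<\infty
\]
for some primitive Dirichlet character $\psi$ and some real $\tau$. The pair $(\psi,\tau)$ is then unique. First, every other $\chi$ is \emph{aperiodic}, that is, it has mean zero on every progression \cite[Section 2.3]{FH}. Second, we have the following theorem of Frantzikinakis and Host \cite[Theorem 9.7]{FH}, in the form given in \cite[Theorem 3.1]{FKM2}.

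\begin{quote}
\emph{Let $\chi_0,\dots,\chi_l$ be characters, with $l\ge2$ and $\chi_1$ aperiodic. Let $G$ be an irreducible integer binary quadratic form. Let $L_1,\dots,L_l$ be integer linear forms in two variables, with $L_1$ independent of each of the others. For every $q\in\N$, the average of $\chi_0(G(v))\prod_{j\ge1}\chi_j(L_j(v))$ over $v=(qm_0+1,qn_0)$, $m_0,n_0\in[N]$, tends to zero.}
\end{quote}

\begin{proof}[Proof of Proposition \ref{positive}]
Let $M\ge2$ and $Q=M!$. Choose independently a uniform divisor $R$ of $Q$ and uniform $m_0,n_0\in[N]$. Define a random solution by
\[
m=Q^3m_0+1,\quad n=RQn_0,\qquad x=2mn/\lambda,\quad y=|m^2-n^2|,\quad z=m^2+n^2.
\]
We let first $N\to\infty$ and then $M\to\infty$. We write $\approx$ when a difference tends to zero in probability in this iterated sense, with $\limsup$ in $N$. We claim that there are Borel functions $u_N$ on the character group, bounded by $1$, such that for every $\chi$
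\begin{equation}\label{limits}
\E\chi(x/y)\approx\E\chi(x/z)\approx1_{\chi=1},\qquad\E\chi(y/z)\approx u_M(\chi)\overline{u_N(\chi)}.
\end{equation}

Assume this. By Bochner's theorem, $\varphi_j(q)=\int\chi(q)\,d\sigma_j(\chi)$ for finite positive measures $\sigma_j$. Choose a sequence along which $u_N$ converges weakly in $L^2(\sigma_3)$, say to $u$, and let both $N$ and $M$ run through it. By Fatou's lemma the errors in \eqref{limits} tend to zero after integration. The expectation of $\varphi_1(x/y)+\varphi_2(x/z)+\varphi_3(y/z)$ therefore tends to
\[
\sigma_1(\{1\})+\sigma_2(\{1\})+\|u\|^2_{L^2(\sigma_3)}\ge0,
\]
as required. It remains to prove \eqref{limits}.

\emph{Aperiodic $\chi$.} Put $u_N(\chi)=0$. For fixed $M$ and $R$, the pair $(m,n)$ is proportional to $(Q^2v_1/R,v_2)$, where $v=(Q^3m_0+1,Q^3n_0)$. The three ratios are homogeneous of degree zero, so the quoted theorem shows that all three averages tend to zero.

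\emph{Pretentious $\chi$.} Write $\chi(p)=\psi(p)p^{i\tau}e^{i\theta(p)}$ with $-\pi<\theta(p)\le\pi$, and put $\theta(p)=0$ at the primes dividing the conductor. Then $\sum\theta(p)^2/p<\infty$. Extend $\theta$ to an even, completely additive function. With $\chi_4$ the nontrivial character modulo $4$, set
\[
u_N(\chi)=\exp\Big(i\sum_{p\le N}\frac{(\chi_4(p)-1)\theta(p)}p\Big).
\]
Since $(\psi,\tau)$ is unique, it depends on $\chi$ in a Borel way by the Lusin--Souslin theorem. So $u_N$ is Borel.

Let $P$ be one of $m$, $m+n$, $m-n$, $m^2+n^2$. Put $r(p)=1$ in the first three cases and $r(p)=1+\chi_4(p)$ in the last. We need the concentration estimate (compare \cite{KMPT,FKM})
\begin{equation}\label{conc}
\theta(P)\approx\sum_{M<p\le N}\frac{r(p)\theta(p)}p .
\end{equation}
No prime $p\le M$ divides $P$. For $p>M$, the condition $p\mid P$ has density $r(p)/p+O(p^{-2})$, and the condition $p^2\mid P$ has density $O(p^{-2})$. Let $Y=N^{1/10}$. Outside an event of probability $O(1/M)+o(1)$, no $p^2$ with $p\le Y$ divides $P$. By the Chinese remainder theorem, the sum of $\theta(p)$ over $p\mid P$, $p\le Y$, has mean
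\[
\sum_{M<p\le Y}\frac{r(p)\theta(p)}p+O(1/M)+o(1)
\]
and variance $O(\sum_{p>M}\theta(p)^2/p)+o(1)$.

For larger primes we use $\PP(p\mid P)\ll_M1/p$. This is clear for the linear forms, which do not vanish. For $m^2+n^2$ it holds because only $O(T/p)$ nonzero Gaussian integers of norm at most $T$ have norm divisible by $p$. For large $N$ we have $|P|\le N^3$, so primes $p>Y$ occur with bounded multiplicity. Their contribution to either side of \eqref{conc} thus has absolute mean $\ll_M\sum_{Y<p\le N^3}|\theta(p)|/p$. This is $o(1)$ by the Cauchy--Schwarz inequality, and \eqref{conc} follows.

Now $n/m\le n_0/(Qm_0)\approx0$, and all four values $P$ are $1$ modulo $Q$. For large $M$ we therefore have $\chi(P)=P^{i\tau}e^{i\theta(P)}$ whenever $m>n$. Hence \eqref{conc} gives
\[
\chi(y/m^2)\approx1,\qquad\chi(z/m^2)\approx u_N(\chi)\overline{u_M(\chi)} .
\]
Finally, by independence, $\E\chi(x/m^2)=\E\chi(R)\cdot\E\chi(2Qn_0/(\lambda m))$, and $\E\chi(R)\to0$ when $\chi\ne1$. This proves \eqref{limits}, the case $\chi=1$ being trivial.
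\end{proof}

\section{Comparison with partition regularity}\label{rado}

An equation is \emph{partition regular} if every finite colouring of $\N$ has a monochromatic solution. Fish \cite[Proposition 4.1]{F} showed that partition regular linear systems are solvable within every WM set. Here is a quadratic counterpart.

\begin{prop}
Suppose that \eqref{diag} is partition regular. If $k\ne3$, it is solvable within every WM set. If $k=3$ and the $|a_i|$ are squares, it is solvable within every normal set.
\end{prop}

\begin{proof}
Colouring $n$ by the colour of $n^2$ shows that $\sum a_ix_i=0$ is partition regular. By Rado's theorem \cite{Rado}, $\sum_{i\in I}a_i=0$ for some nonempty $I$. If $I$ contains all the indices, which is forced when $k\le2$, we are done.

If $k\ge4$, the indicator of $I$ is a rational point of a smooth quadric. The rational points are then Zariski dense, so there is a solution in $\N$, and Theorem \ref{diagonal} applies. If $k=3$, $|I|=2$ and the $|a_i|$ are squares, the equation can be written as $a^2x^2+b^2y^2=b^2z^2$, and Theorem \ref{pyth} applies.
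\end{proof}

The Pythagorean equation is unsolvable within some WM set. So if it is partition regular, as asked by Erd\H{o}s and Graham, the exception $k=3$ cannot be removed.

\section{Appendix}

For a real function $\phi$ on $\mathcal H=[H_1]\times\dots\times[H_m]$, put
\[
\Box(\phi)=\E_{h^0,h^1\in\mathcal H}\prod_{\omega\in\{0,1\}^m}\phi(h_1^{\omega_1},\dots,h_m^{\omega_m}).
\]
The first lemma is the standard box norm inequality.

\begin{lemma}\label{cs}
Let $G_1,\dots,G_m$ be complex functions on $\mathcal H$, bounded by $1$, with $G_i$ independent of $h_i$. Then $|\E\,\phi\,G_1\cdots G_m|^{2^m}\le\Box(\phi)$.
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality $m$ times. The $i$th application doubles the variable $h_i$ and discards all copies of $G_i$.
\end{proof}

\begin{lemma}\label{cubes}
Let $A$ be a WM set, $\xi=1_A-\dd(A)$, and $c_1,\dots,c_m\in\Z\setminus\{0\}$. Put
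\[
\Psi(n)=\Box\big(h\mapsto\xi(n+c_1h_1+\dots+c_mh_m)\big).
\]
Then $\lim_{T\to\infty}\E_{n\in[T]}\Psi(n)$ is arbitrarily small for suitable $H_1,\dots,H_m$.
\end{lemma}

\begin{proof}
Let $(\mathcal X,\mu,\sigma)$ be the two-sided shift system of $A$, and let $f$ be the zeroth coordinate minus $\dd(A)$. By genericity the limit equals
\[
I_m(\mathcal X,f)=\E_{h^0,h^1}\int\prod_\omega f\circ\sigma^{\sum_ic_ih_i^{\omega_i}}\,d\mu .
\]
Since $\sigma^{c_m}$ is ergodic, the mean ergodic theorem shows that this tends to $I_{m-1}(\mathcal X\times\mathcal X,f\otimes f)$ as $H_m\to\infty$. The product system is again weakly mixing. By induction, the iterated limit over $H_m,\dots,H_1$ is $(\int f\,d\mu)^{2^m}=0$.
\end{proof}

\begin{lemma}\label{sieve}
Let $\kappa,s\ge1$ and $Z\ge3$. For each prime $2\kappa<p<Z$ let $\Omega_p\subset\F_p^l$ be a possibly empty set of density $\rho_p\le\kappa/p$. In a box in $\Z^l$ with sides at least $Z^{3s}$, the proportion of points avoiding every $\Omega_p$ is
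\[
\big(1+O_{\kappa,l}(e^{-s})\big)\prod_p(1-\rho_p).
\]
\end{lemma}

\begin{proof}
For squarefree $q\le Z^s$ composed of these primes, the proportion of points lying in $\Omega_p$ for all $p\mid q$ is $\prod_{p\mid q}\rho_p+O_l(qZ^{-3s})$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, with level $Z^s$, gives the assertion with an additional error $O_l(Z^{-s})$. This error is absorbed, since $\prod(1-\rho_p)\gg_\kappa(\log Z)^{-\kappa}$.
\end{proof}

The last lemma goes back to Erd\H{o}s (see \cite{HT}). We keep the notation of Section \ref{constr}.

\begin{lemma}\label{typical}
The typical numbers have density one.
\end{lemma}

\begin{proof}
By Rankin's bound, $P^+(n)\ge\log n$ for almost all $n$. The sum of $1/p$ over $p\le t$ in $\mathcal P^\pm$ is $\frac12\ell(t)+O(1)$. So, for $16\le t\le N$, the Tur\'an--Kubilius inequality shows that
\[
|\Omega^\pm(n,t)-\tfrac12\ell(t)|\le\tfrac12\varepsilon\ell(t)
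\]
for all but $O(N/\ell(t))$ numbers $n\le N$.

Let $t_j=\exp\exp(j^2)$, and let $j_0$ be the largest index with $t_{j_0}\le\frac12\log N$. Apply the estimate at $t=N$ and at all $t_j\le N$ with $j\ge j_0$. The total number of exceptions is $O(N/j_0)=o(N)$. The ratio of the values of $\ell$ at consecutive points tends to $1$, and $\Omega^\pm(n,t)$ is monotone in $t$. Hence the remaining $n\in[\sqrt N,N]$ satisfy the required inequalities for all $\log n\le t\le n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} Azevedo, G.; Moreira, J. Pythagorean triples in level sets of completely multiplicative functions. arXiv:2607.04903.
\bibitem{BDM} Bergelson, V.; Downarowicz, T.; Misiurewicz, M. A fresh look at the notion of normality. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 27--88.
\bibitem{Bou} Bourgain, J. On $\Lambda(p)$-subsets of squares. Israel J. Math. 67 (1989), 291--311.
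\bibitem{BP} Browning, T.; Prendiville, S. A transference approach to a Roth-type theorem in the squares. Int. Math. Res. Not. (2017), 2219--2248.
\bibitem{CLP} Chow, S.; Lindqvist, S.; Prendiville, S. Rado's criterion over squares and higher powers. J. Eur. Math. Soc. 23 (2021), 1925--1997.
\bibitem{Dav} Davenport, H. Analytic Methods for Diophantine Equations and Diophantine Inequalities. Second edition, Cambridge Univ. Press, 2005.
\bibitem{FLiou} Fish, A. Random Liouville functions and normal sets. Acta Arith. 120 (2005), 191--196.
\bibitem{F} Fish, A. Solvability of linear equations within weak mixing sets. arXiv:0704.0600.
\bibitem{Fpoly} Fish, A. Polynomial largeness of sumsets and totally ergodic sets. arXiv:0711.3201.
\bibitem{FH} Frantzikinakis, N.; Host, B. Higher order Fourier analysis of multiplicative functions and applications. J. Amer. Math. Soc. 30 (2017), 67--157.
\bibitem{FKM} Frantzikinakis, N.; Klurman, O.; Moreira, J. Partition regularity of Pythagorean pairs. Forum Math. Pi 13 (2025), e5.
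\bibitem{FKM2} Frantzikinakis, N.; Klurman, O.; Moreira, J. Partition regularity of generalized Pythagorean pairs. arXiv:2407.08360.
\bibitem{FM} Frantzikinakis, N.; Mountakis, A. Recurrence for pretentious systems along generalized Pythagorean triples. Preprint, 2025.
\bibitem{GS} Green, B.; Sawhney, M. Primes of the form $p^2+nq^2$. arXiv:2410.04189.
\bibitem{GT} Green, B.; Tao, T. The primes contain arbitrarily long arithmetic progressions. Ann. of Math. (2) 167 (2008), 481--547.
\bibitem{GSS} Guria, R.; Sharma, P.; Singh, S. On quadric surfaces weighted by arbitrary coefficients. arXiv:2610.12944.
\bibitem{HT} Hall, R. R.; Tenenbaum, G. Divisors. Cambridge Univ. Press, 1988.
\bibitem{HKM} Heule, M.; Kullmann, O.; Marek, V. Solving and verifying the Boolean Pythagorean triples problem via cube-and-conquer. SAT 2016, Lecture Notes in Comput. Sci. 9710, 228--245.
\bibitem{IK} Iwaniec, H.; Kowalski, E. Analytic Number Theory. Amer. Math. Soc., 2004.
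\bibitem{KMPT} Klurman, O.; Mangerel, A.; Pohoata, C.; Ter\"av\"ainen, J. Multiplicative functions that are close to their mean. Trans. Amer. Math. Soc. 374 (2021), 7967--7990.
\bibitem{Kon} Konieczny, J. Weakly mixing sets of integers and polynomial equations. arXiv:1602.00343.
\bibitem{Leng} Leng, J. A new proof of two-color partition regularity of Pythagorean triples. arXiv:2609.34676.
\bibitem{Rado} Rado, R. Studien zur Kombinatorik. Math. Z. 36 (1933), 424--480.
\bibitem{Tao} Tao, T. The Gaussian primes contain arbitrarily shaped constellations. J. Anal. Math. 99 (2006), 109--176.
\end{thebibliography}

\end{document}
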